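# A short proof of the time-domain modal expansion for small plasmonic particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldassari, Millien and Vanel expanded the low-frequency part of the wave scattered by a small Drude particle in $\mathbb R^3$ as a finite sum of quasi-normal modes. We give an elementary proof. Each mode is a damped oscillator driven for a finite time, so it oscillates freely afterwards, and the remainder is the tail of a Fourier integral. The passage from the transmission problem to the modes is one Neumann series, which converges at all frequencies. The proof needs neither convexity nor pseudodifferential calculus, and its remainders have the optimal order in the particle size.

## 1. Introduction

The main theorem of Baldassari, Millien and Vanel [1, Theorem 5.1] concerns a smooth, strictly convex particle of size $\delta$ in $\mathbb R^3$. Let $P_\rho$ be the inverse Fourier transform truncated to $|\omega|\le\rho$. The theorem states that, for every $N$ and for $J$ large enough,

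$$
P_\rho u^{\rm sca}(x,t)=
\begin{cases}
O(\delta^4\rho^{-N}), & t\le t_0^-,\\
Q_J(x,t)+O(\delta^4\rho^{-N}/t), & t\ge t_0^+.
\end{cases}
\tag{$\star$}
$$

Here $Q_J$ is an explicit sum of $2J$ damped oscillations, and the cut-off $\rho$ may be as large as order $1/\delta$ [1, Remark 5.2].

**Previous work.** The only proof I know is that of [1]. Its Maxwell counterpart [2] starts from a volume integral equation, but keeps the convexity hypothesis, the truncation argument and the eigenvalue perturbation theory. Li and Sini [3] obtained time-domain expansions without a frequency cut-off for a different resonator, the Minnaert bubble.

**What is new.** Each stage of the proof in [1] is replaced by an elementary step, and no result of [1] is used.

| In [1] | Here |
|---|---|
| A $2\times2$ boundary system, with expansions of layer potentials and their inverses | One volume equation and one kernel bound |
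| Truncation by pseudodifferential ellipticity and a Weyl law, for strictly convex particles | Bessel's inequality |
| Mode-by-mode perturbation | One Neumann series |
| Semicircular contours, with Paley–Wiener and Jordan estimates on the arcs | Duhamel's formula and one integration by parts |

In the proof in [1], $u^{\rm sca}$ stands for a finite modal sum, and the error of this identification is not estimated. Theorem 1 below is the statement for that sum, and Section 3 is its whole proof. Theorem 2 treats the exact solution of the transmission problem. Corollary 3 recovers $(\star)$ from each. The printed statement $(\star)$ needs a sign correction and conditions on $\rho$; Proposition 4 shows that it is false without such conditions.

**Credit.** The spectral theory of the static volume operator goes back to Friedman and Pasciak [4]. The fields $E_j$ below, and a low-frequency analogue of the bound (10), appear in [2]. Expanding the polarization in static modes in the time domain is familiar in physics [5]. The additional observation here is that (10) holds at *all* frequencies and is balanced by the growth of the Drude denominator.

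## 2. Setting and results

### The scattering problem

The explicit constants of [1, Theorem 5.1] are those of a vacuum background. We take this background and choose units with $c=\omega_p=\varepsilon_0=1$.

Let $B$ be a smooth domain with connected boundary, contained in the unit ball, and let $D=z+\delta B$, with outer normal $\nu$. The permittivity $\varepsilon$ equals $1$ outside $D$ and $\varepsilon_c$ in $D$. For a fixed damping $\gamma>0$,

$$
w=\omega^2+i\gamma\omega,\qquad \varepsilon_c=1-\frac1w,\qquad\text{so that}\qquad \frac1{\varepsilon_c}-1=\frac1{w-1}.
$$

Let $\hat f$ be smooth and supported in $[0,L]$, and fix a source point $s\ne z$. Put

$$
f(\omega)=\frac1{2\pi}\int\hat f(t)e^{i\omega t}dt,\qquad
\Gamma^\omega(y)=-\frac{e^{i\omega|y|}}{4\pi|y|},\qquad
u^{\rm in}=f(\omega)\,\Gamma^\omega(\cdot-s).
$$

For real $\omega\neq0$, the scattered field is the outgoing $u^{\rm sca}\in H^1_{\rm loc}$ such that $u=u^{\rm in}+u^{\rm sca}$ solves

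$$
\nabla\cdot(\varepsilon^{-1}\nabla u)+\omega^2u=(\Delta+\omega^2)u^{\rm in}\quad\text{in }\mathbb R^3. \tag{1}
$$

We observe it at a point $x\notin\overline D$, and set

$$
P_\rho U(t)=\int_{-\rho}^{\rho}U(\omega)e^{-i\omega t}d\omega,\qquad
t_0^\pm=|s-z|+|x-z|\pm(2\delta+L).
$$

### The modes

Let $S^\omega\varphi=\int_{\partial D}\Gamma^\omega(\cdot-y)\varphi(y)\,dS(y)$ and $S=S^0$. The following classical facts are needed even to state the theorem; see [6].

- The map $S:H^{-1/2}(\partial D)\to H^{1/2}(\partial D)$ is an isomorphism.
- The form $\langle\varphi,\psi\rangle=-\int_{\partial D}\varphi\,S\psi=\int_{\mathbb R^3}\nabla S\varphi\cdot\nabla S\psi$ is an equivalent inner product on real $H^{-1/2}(\partial D)$. We extend it bilinearly.
- There is a real orthonormal basis $(\varphi_j)_{j\ge0}$ of Neumann–Poincaré eigenfunctions: $\partial_\nu S\varphi_j=(\lambda_j-\frac12)\varphi_j$ from inside $D$. Here $\lambda_0=\frac12$, $|\lambda_j|<\frac12$ for $j\ge1$, and $\lambda_j\to0$.

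We obtain the $\varphi_j$ by rescaling a fixed basis on $\partial B$. From now on $j\ge1$. The numbers $\mu_j=\frac12-\lambda_j$ lie in $[\kappa,1-\kappa]$ for some $\kappa>0$ depending only on $B$. As in [1, §4], define $\alpha_j$, $q_j$ and $\tau_j$ by

$$
\delta^2\alpha_j=-\frac{\mu_j}{8\pi}\iint_{\partial D\times\partial D}|y-y'|\,\varphi_j(y)\varphi_j(y'),
$$

$$
q_j(\omega)=w-1+\mu_j+\delta^2\alpha_j\omega^2,\qquad \tau_j=\frac{q_j}{w-1}.
$$

The resonances $\Omega_j^\pm$ of [1] are the two roots of the quadratic $q_j$. The quasi-normal modes and their constants are

$$
e_j^\pm=S^{\Omega_j^\pm}\varphi_j,\qquad
C_j^\pm=\frac{w(\Omega_j^\pm)-1}{(1+\delta^2\alpha_j)(\Omega_j^\pm-\Omega_j^\mp)}=\operatorname*{Res}_{\Omega_j^\pm}\frac1{\tau_j}.
$$

This formula presupposes $\Omega_j^+\ne\Omega_j^-$, and so do we. No estimate depends on the distance between the roots.

For a boundary datum $G(\omega)$, define the *modal field* and the *mode sum*

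$$
U_J[G](\omega)=\sum_{j=1}^J\frac{\langle G,\varphi_j\rangle}{\tau_j}\,S^\omega\varphi_j(x),
$$

$$
Q_J[G](t)=-2\pi i\sum_{j=1}^J\sum_\pm C_j^\pm\,\langle G(\Omega_j^\pm),\varphi_j\rangle\,e_j^\pm(x)\,e^{-i\Omega_j^\pm t}.
$$

The prefactor is printed as $+2\pi i$ in [1]. The lower contour there runs clockwise, and (7) below confirms the minus sign.

Two data occur in [1]:

$$
F=\varepsilon_c^{-1}\partial_\nu v-\partial_\nu u^{\rm in},\qquad
F^0=\frac{\nu\cdot\nabla u^{\rm in}(z)}{w-1},
$$

where $(\Delta+\omega^2\varepsilon_c)v=0$ in $D$ and $v=u^{\rm in}$ on $\partial D$. The first is the datum defined in [1, Proposition 2.1]. The second is its leading term. The proof in [1, §5.2] works with the field $U_J[F^0]$.

### Results

Throughout, $\delta\le\delta_0(B,\gamma,|s-z|)$. Constants do not depend on $\delta$, $\rho$, $J$ or $t$. For $x$ in a bounded set, they depend on $x$ only through a factor $\operatorname{dist}(x,D)^{-2}$.

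**Theorem 1 (modal field).** *For all $J\geq1$, $N\ge0$ and $\rho>0$,*

$$
P_\rho U_J[F^0](t)=O\!\left(\frac{\delta^3\rho^{-N}}{1+|t|}\right)+
\begin{cases}0,&t\le t_0^-,\\ Q_J[F^0](t),&t\ge t_0^+.\end{cases}
$$

**Theorem 2 (exact field).** *Problem (1) has a unique solution. There are $\sigma=\sigma(B,\gamma)>0$ and $J_0=J_0(\delta)$ such that, for all $J\ge J_0$, $N\ge0$ and $\rho>0$,*

$$
P_\rho u^{\rm sca}(x,t)=O\!\left(\frac{\delta^3\rho^{-N}}{1+|t|}\right)+
\begin{cases}0,&t\le t_0^-,\\ Q_J[F](t)+O(\delta^5e^{-\sigma t}),&t\ge t_0^+.\end{cases}
$$

Like $(\star)$, Theorem 2 gives no rate for $J_0$.

**Corollary 3.** *Fix $a>0$ and let $\rho\ge\delta^{-a}$; this covers $\rho\asymp1/\delta$. Then $(\star)$ holds for the modal field, for every $N$ and every $J$. For the exact field, the first line holds for every $N$, and the second holds when $J\ge J_0$ and $\delta\rho^N=O(1)$.*

*Proof.* Apply the theorems with $N+\lceil1/a\rceil$ in place of $N$, and use $\rho^{-\lceil 1/a\rceil}\le\delta$. If $\delta\rho^N=O(1)$, then $\delta^5e^{-\sigma t}=O(\delta^4\rho^{-N}/t)$. ∎

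Section 5 shows that $(\star)$ fails for fixed $\rho$, and that for the exact field it fails when $\delta\rho^N\to\infty$.

## 3. Proof of Theorem 1

Write $(V,V')=\int_DV\cdot V'$, without conjugation, and let $\|\cdot\|$ be the norm of $L^2(D)$. On $D$, put

$$
E_j=-\mu_j^{-1/2}\nabla S\varphi_j,\qquad
g_x(y)=\nabla_y\Gamma^\omega(y-x)=\frac{(1-i\omega|y-x|)\,e^{i\omega|y-x|}}{4\pi|y-x|^3}\,(y-x). \tag{2}
$$

Define $g_s$ likewise, so that $\nabla u^{\rm in}=fg_s$.

**Step 1: the modes as oscillators.** The field $E_j$ is divergence free, and $\nu\cdot E_j=\sqrt{\mu_j}\,\varphi_j$. For divergence-free $V$, the divergence theorem gives

$$
\langle\nu\cdot V,\varphi_j\rangle=\sqrt{\mu_j}\,(V,E_j),\qquad
(g_x,E_j)=\sqrt{\mu_j}\,S^\omega\varphi_j(x). \tag{3}
$$

Hence, with $g$ the constant field $g_s(z)$,

$$
U_J[F^0]=\sum_{j=1}^J\frac{h_j}{q_j},\qquad h_j=f\,(g,E_j)(g_x,E_j). \tag{4}
$$

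Taking $V=E_k$ in (3) shows that the $E_j$ are orthonormal. By Bessel's inequality, for all $V,V'\in L^2(D)^3$,

$$
\sum_j|(V,E_j)(V',E_j)|\le\|V\|\,\|V'\|. \tag{5}
$$

Next we locate the roots of $q_j$. The divergence theorem in both variables gives

$$
8\pi\delta^2\alpha_j=\iint_{D\times D}E_j(y)\cdot\big(\nabla_y^2|y-y'|\big)E_j(y').
$$

This kernel has norm $|y-y'|^{-1}$, and $\int_{|y|<2\delta}|y|^{-1}dy=8\pi\delta^2$. So $|\alpha_j|\le1$ by Young's inequality.

For $b\in[\kappa,1]$, the roots $\frac12(-i\gamma\pm\sqrt{4b-\gamma^2})$ of $w=b$ fill a compact subset of the strip $-\gamma<\operatorname{Im}\omega<0$. Fix $\sigma>0$ and a bounded open rectangle $R$ containing this set, with $\overline R\subset\{-\gamma<\operatorname{Im}\omega<-2\sigma\}$. Then, for some $c_0>0$ and all $j$,

$$
|w-1+\mu_j|\ge 2c_0(1+|\omega|)^2,\qquad |q_j|\ge c_0(1+|\omega|)^2\qquad(\omega\notin R). \tag{6}
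$$

The first bound follows by compactness, since $w\sim\omega^2$ at infinity. It implies the second once $\delta^2\le c_0$. In particular, $\Omega_j^\pm\in R$.

**Step 2: without the cut-off, the expansion is exact.** By (2), $h_j$ is a superposition, over $y,y'\in D$, of the functions

$$
\omega^k\,e^{i\omega(|s-y|+|x-y'|)}f(\omega),\qquad k=0,1,2.
$$

So $\hat h_j=P_\infty h_j$ is a superposition of delayed derivatives of $\hat f$. It is smooth and supported in $[t_0^-,t_0^+]$.

If $\operatorname{Im}\Omega<0$, then $(\omega-\Omega)^{-1}=-i\int_0^\infty e^{i(\omega-\Omega)\tau}d\tau$ for real $\omega$. For any smooth $\hat h$ supported in $[t_0^-,t_0^+]$, with transform $h$, Fubini's theorem therefore gives Duhamel's formula

$$
P_\infty\Big[\frac{h}{\omega-\Omega}\Big](t)=-i\int_{-\infty}^te^{-i\Omega(t-\tau)}\hat h(\tau)\,d\tau=
\begin{cases}0,&t\le t_0^-,\\ -2\pi i\,h(\Omega)e^{-i\Omega t},&t\ge t_0^+.\end{cases}
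\tag{7}
$$

Insert the partial fractions $1/q_j=\sum_\pm\big[q_j'(\Omega_j^\pm)(\omega-\Omega_j^\pm)\big]^{-1}$ into (4). Since $C_j^\pm=(w(\Omega_j^\pm)-1)/q_j'(\Omega_j^\pm)$, we find that $P_\infty U_J[F^0]$ equals $0$ for $t\le t_0^-$ and equals $Q_J[F^0]$ for $t\ge t_0^+$.

**Step 3: the cut-off.** On the real axis, $f$ and $f'$ decrease rapidly. By (6), $1/q_j$ and its derivative are bounded uniformly in $j$. By (2), the fields $g$, $g_x$ and their $\omega$-derivatives have norm at most $C\delta^{3/2}(1+|\omega|)$. So (5) shows that $U=U_J[F^0]$ satisfies

$$
|U|+|U'|\le C_n\delta^3(1+|\omega|)^{-n}\qquad\text{for every }n. \tag{8}
$$

Thus $P_\infty U-P_\rho U=\int_{|\omega|>\rho}Ue^{-i\omega t}d\omega$ is $O(\delta^3\rho^{-N})$. Integrating by parts once also gives

$$
|t|\,|P_\infty U-P_\rho U|\le|U(\rho)|+|U(-\rho)|+\int_{|\omega|>\rho}|U'|\,d\omega\le C\delta^3\rho^{-N}.
$$

Together with Step 2, this proves Theorem 1. ∎

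## 4. Proof of Theorem 2

Let $v_0$ be the harmonic function in $D$ that equals $u^{\rm in}$ on $\partial D$, and put $F^1=(w-1)^{-1}\partial_\nu v_0$. Since $v_0-u^{\rm in}\in H_0^1(D)$, we have $(\nabla v_0,E_j)=f\,(g_s,E_j)$. By (3), $U_J[F^1]$ is therefore the sum (4) with $g=g_s$, and Section 3 applies to it word for word. We compare $u^{\rm sca}$ with this sum on the half-plane

$$
H=\{\operatorname{Im}\omega>-2\sigma\}.
$$

**Step 1: the volume equation.** Let $p=(w-1)^{-1}\nabla u$ in $D$ and $p=0$ outside. Then (1) reads $(\Delta+\omega^2)u^{\rm sca}=-\nabla\cdot p$, whose outgoing solution is $u^{\rm sca}=-\Gamma^\omega*\nabla\cdot p$. So (1) is equivalent to the following equation for $p$ in the space $X=\nabla H^1(D)$:

$$
(w-1+M_\omega)\,p=fg_s,\qquad M_\omega p=\nabla(\Gamma^\omega*\nabla\cdot p)\big|_D. \tag{9}
$$

The field at $x$ is $u^{\rm sca}(x)=(g_x,p)$.

Every harmonic function in $H^1(D)$ is a single layer potential, and $S\varphi_0$ is constant in $D$. Hence the $E_j$ form a basis of the orthogonal complement of $\nabla H_0^1(D)$ in $X$. Let $\Pi$ be the orthogonal projection onto $\nabla H_0^1(D)$.

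The operator $M_0$ is bounded, being a compression of the Fourier multiplier $\xi\xi^{\mathsf T}/|\xi|^2$. It is the identity on $\nabla H_0^1(D)$, because $\Gamma^0*\Delta\psi=\psi$ for compactly supported $\psi$. Also $M_0E_j=\mu_jE_j$, because the divergence of $E_j$, extended by zero, is the surface density $-\sqrt{\mu_j}\,\varphi_j$. So $A=w-1+M_0$ has the inverse

$$
A^{-1}=\frac{\Pi}{w}+\sum_j\frac{(\,\cdot\,,E_j)\,E_j}{w-1+\mu_j}\qquad(\omega\in H\setminus\{0\}).
$$

By (6), and since $\omega^2/w=\omega/(\omega+i\gamma)$ is bounded on $H$, we have $\|A^{-1}\|\le C|\omega|^{-2}$.

**Step 2: one Neumann series for all frequencies.** With $r=|y|$ and $k(r)=e^{i\omega r}-1-i\omega r$,

$$
\Gamma^\omega-\Gamma^0=-\frac{i\omega}{4\pi}-\frac{k(r)}{4\pi r}.
$$

We have $k(0)=k'(0)=0$, and $|k''|\le C|\omega|^2$ for $\omega\in H$ and $r\le2\delta$. Hence $|k^{(m)}(r)|\le C|\omega|^2r^{2-m}$ for $m=0,1,2$. The kernel $\nabla^2(\Gamma^\omega-\Gamma^0)$ of $M_\omega-M_0$ is therefore bounded by $C|\omega|^2/r$. Young's inequality gives

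$$
\|M_\omega-M_0\|\le C\delta^2|\omega|^2\qquad\text{for all }\omega\in H. \tag{10}
$$

Thus $\|A^{-1}(M_\omega-M_0)\|\le C\delta^2\le\frac12$. By the Neumann series, (9) has a unique solution. It is holomorphic on $H\setminus\{0\}$ and satisfies

$$
\|p-fA^{-1}g_s\|\le C\delta^2\,\|fA^{-1}g_s\|. \tag{11}
$$

**Step 3: comparison with the modal field.** For $\psi\in H_0^1(D)$ we have

$$
(g_x,\nabla\psi)=\omega^2\int_D\Gamma^\omega(y-x)\psi(y)\,dy,\qquad \|\psi\|\le\delta\|\nabla\psi\|.
$$

Put $m_x=(1+|\omega|)^2e^{-(|x-z|-\delta)\operatorname{Im}\omega}$. These two facts and (2) give, on $H$,

$$
\|g_x\|\le C\delta^{3/2}m_x,\qquad \|\Pi g_x\|+\|w^{-1}\Pi g_x\|\le C\delta^{5/2}m_x.
$$

The same bounds hold with $s$ in place of $x$. In particular, $\|A^{-1}g_s\|\le C\delta^{3/2}m_s$.

Set $\Theta=|f|\,m_sm_x$. By (11),

$$
u^{\rm sca}(x)=f\sum_j\frac{(g_s,E_j)(g_x,E_j)}{w-1+\mu_j}+\frac fw\,(\Pi g_x,\Pi g_s)+O(\delta^5\Theta).
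$$

The middle term is $O(\delta^5\Theta)$. By (6), $(w-1+\mu_j)^{-1}-q_j^{-1}=O(\delta^2)$ uniformly in $j$. So (5) gives

$$
|u^{\rm sca}-U_\infty[F^1]|\le C\delta^5\Theta,\qquad |u^{\rm sca}|+|U_J[F^1]|\le C\delta^3\Theta\quad(J\le\infty). \tag{12}
$$

In particular, the singularity of $u^{\rm sca}(x)$ at $\omega=0$ is removable. Integration by parts shows that $\omega^nf(\omega)$ is bounded on $H$ for every $n$. Hence

$$
\Theta\le C_n(1+|\omega|)^{-n}e^{-t_0^-\operatorname{Im}\omega}\qquad\text{on }H.
$$

**Step 4: the time domain.** We use (12) three times.

First, Cauchy's estimate on discs of radius $\sigma$ shows that $u^{\rm sca}$ satisfies (8). As in Section 3,

$$
P_\rho u^{\rm sca}-P_\infty u^{\rm sca}=O\big(\delta^3\rho^{-N}/(1+|t|)\big)\qquad\text{for all }t.
$$

Second, let $t\le t_0^-$ and move the line of integration to $\operatorname{Im}\omega=\eta>0$. This gives

$$
|P_\infty u^{\rm sca}|\le C\delta^3\int_{\mathbb R}(1+|\xi+i\eta|)^{-2}d\xi.
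$$

Letting $\eta\to\infty$ shows that $P_\infty u^{\rm sca}=0$. This proves the first line of the theorem.

Third, by dominated convergence there is $J_0(\delta)$ such that, for $J\ge J_0$, the integral of $|u^{\rm sca}-U_J[F^1]|$ along $\operatorname{Im}\omega=-\sigma$ is at most $C\delta^5$. Move the line of integration there, and apply Step 2 of Section 3 to $U_J[F^1]$. We obtain

$$
P_\infty u^{\rm sca}=Q_J[F^1]+O(\delta^5e^{-\sigma t})\qquad(t\ge t_0^+).
$$

This proves the second line with $F^1$ in place of $F$.

**Step 5: from $F^1$ to $F$.** The function $v-u^{\rm in}\in H_0^1(D)$ solves

$$
(\Delta+\omega^2\varepsilon_c)(v-u^{\rm in})=\omega^2(1-\varepsilon_c)u^{\rm in}.
$$

Near $\overline R$, the coefficient $\omega^2\varepsilon_c$ is holomorphic and bounded, while the first Dirichlet eigenvalue of $D$ exceeds $\delta^{-2}$. So $v$ and $(w-1)F=w\,\partial_\nu v-(w-1)\partial_\nu u^{\rm in}$ are holomorphic there, and

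$$
\|v-u^{\rm in}\|\le C\delta^2\|u^{\rm in}\|\le C\delta^{7/2}.
$$

The functions $v$, $v_0$ and $u^{\rm in}$ have the same trace, so their gradients have the same pairing with any $\nabla S\varphi$. Green's formula then gives

$$
\langle F-F^1,\varphi\rangle=\omega^2\int_D(v-u^{\rm in})\,S\varphi.
$$

By Hardy's inequality, $\|S\varphi\|\le2\delta\|\nabla S\varphi\|_{L^2(\mathbb R^3)}$. So on $\partial R$ the sequence $\langle F-F^1,\varphi_j\rangle$ has $\ell^2$ norm $O(\delta^{9/2})$. By (3), the sequence $S^\omega\varphi_j(x)$ has $\ell^2$ norm $O(\delta^{3/2})$ there. Hence $U_J[F-F^1]=O(\delta^6)$ on $\partial R$, by (6). For $t\ge0$, the residue theorem gives

$$
Q_J[F]-Q_J[F^1]=-\oint_{\partial R}U_J[F-F^1]\,e^{-i\omega t}d\omega=O(\delta^6e^{-\sigma t}).
$$

This completes the proof. ∎

## 5. The remainders are optimal

This section is not needed for the proofs above. It shows that neither $\delta^3$ nor $\delta^5$ can be improved, even for a ball.

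**Proposition 4.** *Let $B$ be the unit ball, let $z=0$, and let $\hat f\ge0$, $\hat f\not\equiv0$.*

1. *Fix $\rho$, and fix $x$ with $x\cdot s\ne0$. For all $t$ outside a discrete set, $\delta^{-3}P_\rho u^{\rm sca}$ and $\delta^{-3}P_\rho U_J[F^0]$, with $J\ge3$, have a nonzero limit as $\delta\to0$.*
2. *Fix $r>0$ and $t>|s|+r+L$. As $\delta\to0$ and $\rho\to\infty$, the mean of $\delta^{-5}(P_\rho u^{\rm sca}-Q_J[G])$ over the sphere $|x|=r$ has a nonzero limit, whatever $J$ and $G$ are.*

*Proof.* (1) The $\varphi_j$ are spherical harmonics, which we order by degree. The fields $E_1,E_2,E_3$ span the constant fields, and $\mu_1=\mu_2=\mu_3=\frac13$. By (4) and (11), for real $\omega\neq0$ both $\delta^{-3}U_J[F^0]$ and $\delta^{-3}u^{\rm sca}$ converge to

$$
U_*=\frac{4\pi}{3}\,\frac{f\;g_s(0)\cdot g_x(0)}{w-2/3}.
$$

The convergence is bounded, by (8) and (12). The function $U_*$ does not vanish identically on $[-\rho,\rho]$. So $P_\rho U_*$ is a nonzero entire function of $t$, and its zeros are discrete.

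(2) Let a bar denote the mean over $|x|=r$, and write $\Gamma^\omega(r)$ for the value of $\Gamma^\omega$ on that sphere. For $|y|<r$, the mean of $\Gamma^\omega(y-x)$ is a regular radial solution of the Helmholtz equation, so it equals

$$
\Gamma^\omega(r)\,\frac{\sin\omega|y|}{\omega|y|}.
$$

This is constant on $\partial D$, and $\int_{\partial D}\varphi_j=0$. Hence every $S^\omega\varphi_j$ has mean zero, and so do $Q_J[G]$ and $U_\infty[F^1]$. It also follows that $\bar g_x\in\nabla H_0^1(D)$ and that $\bar g_x(y)=-\frac13\omega^2\Gamma^\omega(r)\,y+O(\delta^3)$ on $D$.

Fix a real $\omega\ne0$. Taylor's formula gives

$$
\int_Dy\cdot g_s\,dy=-\frac{4\pi}{15}\,\delta^5\omega^2\,\Gamma^\omega(s)+O(\delta^6).
$$

So, by (11),

$$
\delta^{-5}\,\bar u^{\rm sca}=\delta^{-5}\,\frac fw\,(\bar g_x,g_s)+O(\delta)\longrightarrow
\frac{\omega^3f(\omega)\,e^{i\omega(r+|s|)}}{180\pi\,r|s|\,(\omega+i\gamma)}.
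$$

By (12), the left side is dominated by an integrable function of $\omega$. Dominated convergence and (7), with $\Omega=-i\gamma$, give

$$
\delta^{-5}P_\rho\bar u^{\rm sca}(t)\longrightarrow\frac{\gamma^3f(-i\gamma)}{90\,r|s|}\;e^{-\gamma(t-r-|s|)}.
$$

This is positive, because $2\pi f(-i\gamma)=\int\hat f(\tau)e^{\gamma\tau}d\tau>0$. ∎

The exact field thus contains a monopole of order $\delta^5$ that no combination of the modes $e_j^\pm$ can represent.
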